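\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[left=3.2cm,right=3.2cm,bottom=4cm]{geometry}
\def\R{\mathbb{R}}
\def\H{\mathbb{H}}
\def\e{\mathbf{e}}
\def\eps{\varepsilon}
\renewcommand{\d}{{\rm d}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Uniqueness of extremizers on hyperboloids]{Extremizers for adjoint Fourier restriction on hyperboloids: uniqueness near the even endpoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the $L^2\to L^p$ adjoint Fourier restriction inequality on the hyperboloid $\H^d$ has exactly one extremizer, up to symmetries, for all non-endpoint exponents close to one of the four even endpoints $(d,p)=(1,6),(2,4),(2,6),(3,4)$. This extremizer is real and radial. We determine its asymptotic profile, its blow-up rate and an expansion of the optimal constant. We also prove stability inequalities of optimal order, both near and at these endpoints.
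\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setup}
Write $\jp{\xi}=(1+|\xi|^2)^{1/2}$, and give $\H^d=\{(\xi,\jp{\xi}):\xi\in\R^d\}$ the Lorentz-invariant measure $\d\sigma=\d\xi/\jp{\xi}$. The extension operator
$$Tf(x,t)=\int_{\R^d}e^{ix\cdot\xi+it\jp{\xi}}f(\xi)\,\d\sigma$$
produces the positive-frequency solutions of the Klein--Gordon equation. By a theorem of Strichartz \cite{St},
\begin{equation}\label{ext}
\|Tf\|_{L^p(\R^{d+1})}\le{\bf H}_{d,p}\|f\|_{L^2(\H^d)}
\end{equation}
holds for $6\le p<\infty$ if $d=1$, and for $\frac{2(d+2)}d\le p\le\frac{2(d+1)}{d-1}$ if $d\ge2$. Here ${\bf H}_{d,p}$ is the least possible constant, and an \emph{extremizer} is a nonzero function giving equality. A \emph{symmetry} is a composition of Lorentz transformations of $\H^d$, modulations $f\mapsto e^{ix_0\cdot\xi+it_0\jp{\xi}}f$, and multiplications by unimodular constants.

Four endpoint exponents are even integers $2k$. We call $(d,2k)=(1,6),(2,4)$ \emph{elliptic} and $(d,2k)=(2,6),(3,4)$ \emph{conic}. Throughout the paper we fix one of these and put
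$$p=2k+\delta\quad\text{(elliptic case)},\qquad p=2k-\delta\quad\text{(conic case)},\qquad H_*={\bf H}_{d,2k}^{2k}.$$
For $a>0$, let $\e_a$ be the positive multiple of $e^{-a\jp{\xi}}$ with unit norm.

\subsection{Main theorems}
Quilodr\'an \cite{Qu}, and Carneiro, Oliveira e Silva and Sousa \cite{COS} for $d=1$, computed $H_*$ and showed that it is not attained. At every non-endpoint exponent extremizers do exist. This was proved in \cite{COS} for $d\le2$, and by Carneiro, Oliveira e Silva, Sousa and Stovall \cite{COSS} for $d\ge3$; see also the survey \cite{NOT}. Those proofs rest on compactness and do not describe the extremizers. To our knowledge, neither uniqueness nor radial symmetry was known for any pair $(d,p)$. We establish both near each even endpoint.

\begin{theorem}\label{Thm1}
For all sufficiently small $\delta>0$ there is a real radial function $f_p$ of unit norm such that the extremizers of \eqref{ext} are exactly the nonzero multiples of $Sf_p$, where $S$ is a symmetry. As $\delta\to0$,
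$$\|f_p-\e_{a_\delta}\|_{L^2(\H^d)}\to0\qquad\text{and}\qquad{\bf H}_{d,p}^p=H_*\big(1-Q_\delta+o(\delta)\big),$$
where the parameters are as follows.
$$\renewcommand{\arraystretch}{1.9}
\begin{array}{c|c|c|c}
(d,2k)&H_*&a_\delta&Q_\delta\\\hline
(1,6)&(2\pi)^3/\sqrt3&1/\delta&\frac\delta4\log\frac{e^{4/3}}{\pi\delta}\\
(2,4)&8\pi^4&1/(2\delta)&\frac\delta2\log\frac{e^{3/2}}{2\pi\delta}\\
(2,6)&(2\pi)^5&\delta/12&\frac\delta2\log\frac{12\pi e}{\delta}\\
(3,4)&(2\pi)^5&\big(\frac{\delta}{4\log(1/\delta)}\big)^{1/2}&\frac\delta2\log\frac{4\pi e\log(1/\delta)}{\delta}
\end{array}$$
\end{theorem}

Our second result measures how far a near-extremizer can be from these profiles. Part (b) applies at the endpoints themselves, where there are no extremizers.

\begin{theorem}\label{Thm2}
Let $\|f\|_{L^2(\H^d)}=1$.
\begin{enumerate}
\item[(a)] For all sufficiently small $\delta>0$,
$${\bf H}_{d,p}^p-\|Tf\|_p^p\gtrsim\delta\,\inf_S\|f-Sf_p\|^2_{L^2(\H^d)}.$$
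The factor $\delta$ is of optimal order.
\item[(b)] With $\eps_a=1-\|T\e_a\|_{2k}^{2k}/H_*$,
$$H_*-\|Tf\|_{2k}^{2k}\simeq\inf_{a,S}\big(\|f-S\e_a\|^2_{L^2(\H^d)}+\eps_a\big).$$
\end{enumerate}
\end{theorem}

These results are perturbative in $p$, and the admissible size of $\delta$ is not explicit. They leave open uniqueness in the rest of the range, and the question from \cite{COS} of whether extremizers exist at the non-even endpoints.

The main difficulty is that the limiting problems, on the paraboloid and on the cone, have a dilation symmetry which the hyperboloid lacks. Uniqueness therefore depends on an effect of size $\delta$ along a noncompact family of approximate extremizers. We avoid expanding $T$ around its limit. Instead we use that the exponentials on $\H^d$ itself saturate the Cauchy--Schwarz step in Foschi's argument \cite{Fo}. This produces error terms small enough to be differentiated twice in the scale, with no regularity theory for extremizers.

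The overall scheme follows the stability argument of Bianchi and Egnell \cite{BE} and the study of nearly critical Sobolev problems, as in Brezis and Peletier \cite{BP}. For Strichartz norms, the closest precedent is due to Duyckaerts, Merle and Roudenko \cite{DMR}, who deduced uniqueness of maximizers for the small-mass nonlinear Schr\"odinger equation from the nondegeneracy of Gaussians. Stability on the paraboloid and the cone is studied in \cite{DY,GN,Ne}. The random collisions in Section \ref{sec:cpt} are those of the Kac model in kinetic theory \cite{Ka}.

\subsection{Outline}
Section \ref{sec:pre} collects the convolution identities, the rescaling and the estimates for exponentials. In Section \ref{sec:cpt} we show that endpoint extremizing sequences approach the exponentials. Section \ref{sec:gap} gives a spectral gap which is uniform in the scale. Section \ref{sec:exp} contains the key expansion, Proposition \ref{expansion}. Both theorems are deduced in Section \ref{sec:end}.

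\subsection{Notation}
Implicit constants in $\lesssim$ and $\simeq$ are independent of $f$, $\delta$ and the scale. Norms without subscript are Hilbert space norms. For unit vectors $f$ we write $F_p(f)=\|Tf\|_p^p/H_*$. The Minkowski product of $\zeta=(\xi,\tau)$ and $\zeta'=(\xi',\tau')$ is $[\zeta,\zeta']=\tau\tau'-\xi\cdot\xi'$. We set $q_0=2k-\frac12$.

\section{Preliminaries}\label{sec:pre}

\subsection{Convolutions}
For $\zeta_1,\dots,\zeta_k\in\H^d$, let $P=\sum_i\zeta_i$ and $M=[P,P]^{1/2}\ge k$. The convolution $\sigma^{*k}$ has a density $w(M)$, computed in \cite{COS,Qu}. Its normalization $W=w/\sup w$ equals
$$\frac2M,\qquad1-\frac3M,\qquad\Big(1-\frac4{M^2}\Big)^{1/2}$$
in the cases $(2,4)$, $(2,6)$ and $(3,4)$, respectively. In the case $(1,6)$, the formula in \cite[Section 3]{COS} is a complete elliptic integral, whose standard form is
$$w(M)=16\int_0^{\pi/2}\big((M-1)^3(M+3)\cos^2\theta+16M\sin^2\theta\big)^{-1/2}\,\d\theta.$$
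Hence in that case $W$ decreases strictly to $0$, and $W=1-\frac12(M-3)+O((M-3)^2)$. In all cases $H_*=(2\pi)^{d+1}\sup w$.

Let $\Pi$ be the orthogonal projection of $L^2(\sigma^{\otimes k})$ onto the functions of $P$. It commutes with multiplication by $W$. Plancherel's theorem gives
\begin{equation}\label{planch}
\|Tf_1\cdots Tf_k\|_2^2=H_*\|W^{1/2}\Pi(f_1\otimes\dots\otimes f_k)\|^2.
\end{equation}
Define the contraction $A=(1-W\Pi)^{1/2}$. For unit vectors $f$ we obtain
\begin{equation}\label{deficit}
1-F_{2k}(f)=\|Af^{\otimes k}\|^2=\|(1-\Pi)f^{\otimes k}\|^2+\|(1-W)^{1/2}\Pi f^{\otimes k}\|^2.
\end{equation}
The first term on the right vanishes on the set $\mathcal M=\{S\e_a\}$. This set consists of the unit multiples of the functions $e^{-[z,\zeta]}$, with $\Re z$ in the open forward light cone.

\subsection{Rescaling}
We parametrize the scale by $s\in\R$, so that the relevant limit is always $s\to\infty$. Put
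$$\renewcommand{\arraystretch}{1.5}
\begin{array}{l|c|c|c|c|c}
&a&\eta&\varphi_s(\eta)&m_s(\eta)&\gamma\\\hline
\text{elliptic}&e^{s}&\sqrt a\,\xi&a(\jp{\xi}-1)&1/\jp{\xi}&d/4\\
\text{conic}&e^{-s}&a\xi&a\jp{\xi}&1/\varphi_s(\eta)&(d-1)/2
\end{array}$$
In both cases $\d\sigma=a^{-2\gamma}m_s\,\d\eta$ and $\nabla\varphi_s=m_s\eta$. The map $J_sf(\eta)=a^{-\gamma}m_s(\eta)^{1/2}f(\xi)$ is unitary onto $L^2(\R^d)$. If
$$E_sg(x,t)=\int_{\R^d}e^{ix\cdot\eta+it\varphi_s(\eta)}g(\eta)\,m_s(\eta)^{1/2}\,\d\eta,$$
then a change of variables gives, for $\delta\ge0$,
\begin{equation}\label{scale}
\|Tf\|_p^p=e^{-\gamma\delta s}\|E_sJ_sf\|_p^p.
\end{equation}

As $s\to\infty$, the pair $(\varphi_s,m_s)$ tends to $(\varphi_\infty,m_\infty)$. This limit is $(|\eta|^2/2,1)$ in the elliptic case and $(|\eta|,1/|\eta|)$ in the conic case. We use the following results of Foschi \cite{Fo} on the limiting operator $E_\infty$. The $k$-fold convolution of the limiting surface measure is constant on its support, and \eqref{planch} holds with $W=1$ and the same $H_*$. The extremizers of $\|E_\infty g\|_{2k}^{2k}\le H_*\|g\|^{2k}$ are exactly the square-integrable functions
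\begin{equation}\label{foschi}
g=m_\infty^{1/2}\exp(c_0+c_1\cdot\eta+c_2\varphi_\infty),\qquad c_0,c_2\in\mathbb C,\quad c_1\in\mathbb C^d.
\end{equation}

\begin{lemma}\label{limit}
Let $s_n\to\infty$.
\begin{enumerate}
\item[(a)] If the $g_n$ are uniformly bounded and supported in a fixed compact subset of $\R^d\setminus\{0\}$, then $E_{s_n}g_n$ is bounded in $L^{q_0}$.
\item[(b)] If $g_n\rightharpoonup g$ in $L^2$, then $E_{s_n}g_n\to E_\infty g$ in $L^q_{\rm loc}$ for every $q<2k$.
\item[(c)] If $g_n\to g$ in $L^2$, then $E_{s_n}g_n\to E_\infty g$ in $L^{2k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We recall two restriction theorems. The $L^\infty\to L^q$ extension estimate holds for $q>4$ on compact plane curves of nonvanishing curvature \cite{CS,Zy}, and for $q>10/3$ on compact elliptic surfaces in $\R^3$ \cite{Ta,TVV}. The constants are uniform under small smooth perturbations. This settles the elliptic case.

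In the conic case, use polar coordinates to write $E_sg=\int e^{it\varphi_s(r)}G_r(x)\,\d r$. Here $r$ ranges over a compact interval on which $\varphi_s$ is uniformly bi-Lipschitz. The Hausdorff--Young inequality in $t$ and Minkowski's inequality bound $\|E_sg\|_{q_0}$ by a multiple of $\sup_r\|G_r\|_{q_0}$. The two theorems, applied to $\mathbb S^{d-1}$, bound the latter.

(b) The contribution of $|\eta|\le R$ converges pointwise and boundedly, since $m_s^{1/2}\to m_\infty^{1/2}$ in $L^2_{\rm loc}$. On each of the regions $\pm\eta_j\gtrsim R$, use $\varphi_s$ as a variable in place of $\eta_j$. Since $\partial_j\varphi_s=m_s\eta_j$, Plancherel's theorem in all variables except $x_j$ shows that the contribution of $|\eta|>R$ is $O(R^{-1/2})$ in $L^2_{\rm loc}$. We get convergence in $L^2_{\rm loc}$, and interpolate with the uniform $L^{2k}$ bound.

(c) By density, it suffices to take $g_n=g\in C_c^\infty(\R^d\setminus\{0\})$. Stationary phase shows that $E_sg$ tends to zero at infinity, uniformly for large $s$. With (a), this makes the $L^{2k}$ tails uniformly small. On compact sets the convergence is uniform.
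\end{proof}

\subsection{Exponentials}
Write $e(s)=\e_a$ and $\eps(s)=\eps_a$ when $a$ corresponds to $s$. Let $G_b$ be the positive unit multiple of $m_\infty^{1/2}e^{-b\varphi_\infty}$. Let $\beta=2$ in the case $(3,4)$, and $\beta=1$ otherwise.

\begin{lemma}\label{expo}
The following hold as $s_0\to\infty$, uniformly for $|s-s_0|\le1$. Let $a,a_0$ correspond to $s,s_0$, and put $b=a/a_0$.
\begin{enumerate}
\item[(a)] The function $U_s=E_{s_0}J_{s_0}e(s)$ and its first two $s$-derivatives are bounded in $L^{q_0}\cap L^\infty$. They converge to $E_\infty G_b$ and its derivatives in $L^q$ for $q_0<q<\infty$.
\item[(b)] We have $\eps_a\sim\frac1{4a}$ in the elliptic cases, $\eps_a\sim6a$ in the case $(2,6)$, and $\eps_a\sim4a^2\log\frac1a$ in the case $(3,4)$. Moreover $\eps(s)/\eps(s_0)\to e^{-\beta(s-s_0)}$ in $C^2$.
\item[(c)] For $j\le2$, $\|A^2\partial_s^j(e(s)^{\otimes k})\|=o(\eps(s_0)^{1/2})$.
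\end{enumerate}
\end{lemma}

\begin{proof}
Let $K_\nu$ be the modified Bessel function, and set
$$Z(a)=\int e^{-a\jp{\xi}}\,\d\sigma=2(2\pi/a)^{\frac{d-1}2}K_{\frac{d-1}2}(a).$$
By Lorentz invariance and analytic continuation, $T(e^{-a\jp{\xi}})=Z(\rho)$, where $\rho=((a-it)^2+|x|^2)^{1/2}$. Note that $\Re\rho\ge a$, $|\rho|\Re\rho\ge a|t|$ and $|\rho|^2\ge2a|t|$.

(a) The $L^\infty$ bound is immediate. In the elliptic cases, $|Z(\rho)|\lesssim|\rho|^{-d/2}e^{-\Re\rho}$. In the case $(3,4)$, $|Z(\rho)|\lesssim|\rho|^{-2}+|\rho|^{-1}e^{-\Re\rho}$. In the rescaled variables these give $|U_s|\lesssim|t|^{-d/2}$ and $|U_s|\lesssim|t|^{-1}$, respectively. In these three cases $\|U_s(\cdot,t)\|_2\lesssim1$ by Plancherel's theorem, and the $L^{q_0}$ bound follows. In the case $(2,6)$ we have $Z(\rho)=2\pi e^{-\rho}/\rho$. Hence $|U_s|\lesssim|(1-it)^2+|x|^2|^{-1/2}$, which belongs to $L^q$ for all $q>4$.

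Convergence follows from Lemma \ref{limit}(c) and interpolation. Up to its normalizing factor, $U_s$ is holomorphic in $b$, and $\operatorname{Im}b$ acts as a time translation. Cauchy's estimates therefore give the assertions on derivatives.

(b) For the probability measure $|\e_a^{\otimes k}|^2\sigma^{\otimes k}$, the variable $M$ has density proportional to $W(M)M^dZ(2aM)$. By \eqref{deficit}, $\eps_a$ is the mean of $1-W$.
\begin{itemize}
\item In the elliptic cases, $2a(M-k)$ converges with all moments to a standard exponential variable, and $1-W\sim(M-k)/2$.
\item In the case $(2,6)$, the density is proportional to $(M-3)e^{-2aM}$.
\item In the case $(3,4)$, it is proportional to $WM^2K_1(2aM)$. Here $1-W\sim2M^{-2}$ at infinity, $K_1(r)\sim1/r$ at zero, and $\int_0^\infty r^2K_1(r)\,\d r=2$.
\end{itemize}
The stated asymptotics follow. The same densities show that the mean of $(1-W)^2$ is $O(a^{-2})$, $O(a^2\log\frac1a)$ and $O(a^2)$, respectively. In every case it is $o(\eps_a)$.

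As a function of $b$, $\eps_a$ is a quotient of two Laplace transforms of positive measures. Each of them, divided by its value at $b=1$, converges to a power of $b$ for $b>0$. By Vitali's theorem the convergence is locally uniform in $\Re b>0$, so it can be differentiated.

(c) The map $b\mapsto A^2(e^{-b\varphi_{s_0}})^{\otimes k}=(1-W)(e^{-b\varphi_{s_0}})^{\otimes k}$ is holomorphic, and its norm depends only on $\Re b$. Apply Cauchy's estimates and the bound for the mean of $(1-W)^2$.
\end{proof}

We also need the constant
$$\kappa=H_*^{-1}\int|U|^{2k}\log|U|,\qquad U=E_\infty G_1.$$
In the elliptic case, $|U|=(2\sqrt\pi)^{d/2}(1+t^2)^{-d/4}e^{-|x|^2/(2+2t^2)}$. The $t$-marginal of $|U|^{2k}$ is a Cauchy density, for which $\log(1+t^2)$ has mean $\log4$.

In the conic case, substitute $t\pm|x|=\tan\alpha_\pm$. Then $|U|=2^{d-1}\sqrt\pi\,(\cos\alpha_+\cos\alpha_-)^\gamma$, and $|U|^{2k}\,\d x\,\d t$ becomes a multiple of $|\sin(\alpha_+-\alpha_-)|^{d-1}\d\alpha_+\d\alpha_-$. After symmetrization to the square $(-\frac\pi2,\frac\pi2)^2$, both marginals are uniform, so $\log\cos\alpha_\pm$ has mean $-\log2$. Thus
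\begin{equation}\label{kappa}
\kappa=\tfrac d4\log\pi-\tfrac d{4k}\quad\text{(elliptic case)},\qquad\kappa=\tfrac12\log\pi\quad\text{(conic case)}.
\end{equation}
By scaling, replacing $G_1$ with $G_b$ changes $\kappa$ into $\kappa-\gamma\log b$.

\section{Beginning of the proof: compactness at the endpoint}\label{sec:cpt}

\begin{proposition}\label{compact}
If $\|f_n\|=1$ and $F_{2k}(f_n)\to1$, then $\operatorname{dist}(f_n,\mathcal M)\to0$.
\end{proposition}

\begin{proof}
It suffices to prove this along a subsequence. Let $\mu_n=|f_n|^2\sigma$. By \eqref{deficit}, $\mu_n^{\otimes k}$ is within $o(1)$ in total variation of a measure whose density with respect to $\sigma^{\otimes k}$ depends only on $P$. Also $W(M)\to1$ in probability. So $M\to k$ in probability in the elliptic case, and $M\to\infty$ in the conic case.

Put $j=2$ if $d\ge2$, and $j=3$ if $d=1$. A \emph{collision} replaces $j$ points of $\H^d$ by a sample from $\sigma^{\otimes j}$ conditioned to have the same sum. Collisions preserve every measure whose density depends only on $P$. Consequently:
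\begin{equation}\label{collide}
\text{a collision changes the law of independent samples from $\mu_n$ by $o(1)$ in total variation.}
\end{equation}

\smallskip
\noindent\emph{Step 1. Choice of a frame and a scale.}
Let $D(\zeta,\zeta')=[\zeta,\zeta']-1\ge0$. For independent samples $\zeta_i$ from $\mu_n$, write $D_{il}=D(\zeta_i,\zeta_l)$. We claim that
\begin{equation}\label{ratio}
\lim_{\vartheta\to0}\limsup_{n\to\infty}\mathbb P(D_{10}<\vartheta D_{20})=0.
\end{equation}
By \eqref{collide}, we may first let $\zeta_1,\dots,\zeta_j$ collide. Work in the rest frame of their sum.

If $d\ge2$, then $\zeta_{1,2}=(\pm r\omega,\jp r)$ with $\omega$ uniform on $\mathbb S^{d-1}$. Hence $D_{10},D_{20}=B_0\mp B_1\omega\cdot\omega_0$, where $0\le B_1\le B_0$ and the unit vector $\omega_0$ do not depend on $\omega$. The event in \eqref{ratio} forces $|\omega\cdot\omega_0|>1-2\vartheta$, which has small probability.

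If $d=1$, write $\zeta_i=(\sinh\theta_i,\cosh\theta_i)$ and $r=\sqrt{M-3}$. Then $r\to0$ in probability, and $(\theta_1,\theta_2,\theta_3)/r$ is asymptotically uniform on a circle. Since $D_{i0}=\cosh(\theta_i-\theta_0)-1$, the event forces $|\theta_1-\theta_0|/r$ to be small. This again has small probability, uniformly in $\theta_0$. The claim follows.

By \eqref{ratio}, there is $C$ such that, for large $n$, the six values $D_{il}$ determined by four samples are within a factor $C$ of each other with probability at least $\frac34$. Since $M^2=k^2+2\sum_{i<l\le k}D_{il}$, it also follows that $D_{12}\to0$ in probability in the elliptic case, and $D_{12}\to\infty$ in the conic case.

Fix values of $\zeta_3,\zeta_4$ for which the conditional probability of the six comparisons is at least $\frac12$. After a Lorentz transformation, $\zeta_{3,4}=(\pm r_n\omega,\jp{r_n})$ and $D_{34}=2r_n^2$. Then $r_n\to0$ or $r_n\to\infty$, according to the case. The identity $D_{i3}+D_{i4}=2(\jp{r_n}\jp{\xi_i}-1)$ shows that, with probability at least $\frac12$,
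$$|\xi_1|,|\xi_2|\lesssim r_n\qquad\text{and}\qquad D_{12}\gtrsim r_n^2.$$

Choose $s_n\to\infty$ so that $\eta=\xi/r_n$. Put $g_n=J_{s_n}f_n$ and $E_n=E_{s_n}$. In these variables $D/r_n^2$ converges to
$$D_\infty(\eta,\eta')=\tfrac12|\eta-\eta'|^2\quad\text{(elliptic)},\qquad D_\infty(\eta,\eta')=|\eta||\eta'|-\eta\cdot\eta'\quad\text{(conic)}.$$
Pass to a vague limit of $|g_n|^2\d\eta$. Its support contains points $\eta_1^*,\eta_2^*$ with $D_\infty(\eta_1^*,\eta_2^*)>0$.

\smallskip
\noindent\emph{Step 2. There is a closed ball $B\not\ni0$ with $\liminf\int_B|g_n|>0$.}
Three independent samples lie in any given neighborhood of $(\eta_1^*,\eta_2^*,\eta_1^*)$ with probability bounded below.

Suppose that $d\ge2$. The outcome $\eta'$ of a collision of $\eta_1,\eta_2$ has a smooth positive density on the hypersurface
$$\Sigma(\eta_1,\eta_2)=\{\eta':D(\eta',\eta_1)+D(\eta',\eta_2)=D(\eta_1,\eta_2)\}.$$
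Near pairs with $D_\infty>0$, these hypersurfaces and densities converge smoothly to their analogues for $D_\infty$. The limits are spheres or ellipsoids.

Let $\eta_1,\eta_2$ collide, giving $\eta'$, and then let $\eta',\eta_3$ collide, giving $\eta''$. In the limiting configuration, the pair $(\eta',\eta'')$ ranges over the set defined by
$$\eta'\in\Sigma(\eta_1^*,\eta_2^*),\qquad D_\infty(\eta'',\eta')+D_\infty(\eta'',\eta_1^*)-D_\infty(\eta',\eta_1^*)=0.$$
The function $D_\infty(\cdot,\eta_1^*)$ is not constant on the connected hypersurface $\Sigma(\eta_1^*,\eta_2^*)$. Choose a point $\eta'$ where its tangential differential is nonzero. At this point $D_\infty(\eta',\eta_1^*)>0$. At $\eta''=\eta'$, the term $D_\infty(\eta'',\eta')$ has zero differential, so the second equation has nonzero tangential derivative in $\eta'$. Hence the projection $(\eta',\eta'')\mapsto\eta''$ is a submersion there.

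This property is stable under small $C^1$ perturbations. So for large $n$, and for all initial triples in a small neighborhood, the law of $\eta''$ dominates a fixed multiple of Lebesgue measure on a fixed ball $B$.

If $d=1$, one collision of the three points gives the same conclusion. The outcome ranges over a curve converging to a circle, on which the first coordinate is a submersion except at two points.

By \eqref{collide}, in either case there is $c>0$ with $\int_B(c-|g_n|^2)_+\to0$. This proves the assertion.

\smallskip
\noindent\emph{Step 3. A nonzero weak limit.}
Let $u_n=E_ng_n$ and $\psi_n=|u_n|^{2k-2}u_n$. We have $\|E_n^*\psi_n\|\le H_*$ and $\langle E_n^*\psi_n,g_n\rangle\to H_*$. Therefore
\begin{equation}\label{EL}
\|E_n^*\psi_n-H_*g_n\|\to0.
\end{equation}
Test this against $\chi_n=\mathbf 1_B\operatorname{sgn}g_n$, and put $v_n=E_n\chi_n$. Step 2 gives $\int|u_n|^{2k-1}|v_n|\gtrsim1$.

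By Lemma \ref{limit}(a), $v_n$ is bounded in $L^{q_0}$. Its space-time spectrum lies in a fixed compact set, so $\sum_I\sup_I|v_n|^{q_0}\lesssim1$, where $I$ runs over the unit lattice cubes. H\"older's inequality yields
$$\sum_I\|u_n\|_{L^{2k-1}(I)}^{(2k-1)q_0'}\gtrsim1,\qquad\text{whereas}\qquad\sum_I\|u_n\|_{L^{2k-1}(I)}^{2k}\lesssim1.$$
Since $(2k-1)q_0'>2k$, some cube satisfies $\|u_n\|_{L^{2k-1}(I)}\gtrsim1$. A modulation moves this cube to the origin. By Lemma \ref{limit}(b), along a subsequence $g_n\rightharpoonup g\ne0$.

\smallskip
\noindent\emph{Step 4. Identification of the limit.}
By Lemma \ref{limit}(b), $\psi_n\rightharpoonup|E_\infty g|^{2k-2}E_\infty g$ in $L^{(2k)'}$. Test \eqref{EL} against $g$ and use Lemma \ref{limit}(c) to get
$$H_*\|g\|^2=\|E_\infty g\|_{2k}^{2k}\le H_*\|g\|^{2k}.$$
Thus $\|g\|=1$, the convergence is strong, and $g$ has the form \eqref{foschi}. By dominated convergence, $g$ is the $L^2$ limit of $m_{s_n}^{1/2}\exp(c_0+c_1\cdot\eta+c_2\varphi_{s_n})$. For large $n$, these functions are images under $J_{s_n}$ of multiples of elements of $\mathcal M$.
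\end{proof}

\section{Normal coordinates and a spectral gap}\label{sec:gap}

Let $\mathcal N_s$ be the orthogonal complement of the complex span of
$$e(s),\quad\xi_1e(s),\quad\dots,\quad\xi_de(s),\quad\jp{\xi}e(s).$$

\begin{lemma}\label{coords}
Suppose that $\|f_n\|=1$ and $F_{2k}(f_n)\to1$. After applying symmetries, for large $n$,
$$f_n=(1-\|h_n\|^2)^{1/2}e(s_n)+h_n,\qquad h_n\in\mathcal N_{s_n},\quad h_n\to0,\quad s_n\to\infty.$$
\end{lemma}

\begin{proof}
Let $y=\Re z$ and $|y|=[y,y]^{1/2}$. The elements of $\mathcal M$ with parameters $z,z'$ have inner product of modulus at most
\begin{equation}\label{overlap}
\frac{Z(|y+y'|)}{\sqrt{Z(2|y|)Z(2|y'|)}},\qquad\text{where }|y+y'|\ge|y|+|y'|.
\end{equation}
The span of $\mathcal M$ is dense. By \eqref{overlap} and the Riemann--Lebesgue lemma, elements of $\mathcal M$ tend weakly to zero as $z$ leaves compact subsets of its domain. Hence $|\langle f_n,\cdot\rangle|$ attains its maximum on $\mathcal M$.

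After a symmetry, the maximum is attained at $e(s_n)$, with positive inner product. Differentiating in the real and imaginary parts of $z$ shows that $h_n\in\mathcal N_{s_n}$. Proposition \ref{compact} gives $h_n\to0$, and then $\eps(s_n)\to0$ by \eqref{deficit}. The function $\eps$ is positive and continuous, and tends to $1$ as $s\to-\infty$. So $s_n\to\infty$.
\end{proof}

Write $L_sh=\sum_{i=1}^ke(s)^{\otimes(i-1)}\otimes h\otimes e(s)^{\otimes(k-i)}$.

\begin{lemma}\label{gap}
There is $c>0$ such that $\|AL_sh\|^2\ge c\|h\|^2$ for all large $s$ and all $h\in\mathcal N_s$.
\end{lemma}

\begin{proof}
By \eqref{planch} and \eqref{scale},
$$\|AL_sh\|^2=k\|h\|^2-\frac{k^2}{H_*}\int|E_sJ_se(s)|^{2k-2}|E_sJ_sh|^2.$$
Suppose that this tends to zero along $s_n\to\infty$ and unit vectors $h_n\in\mathcal N_{s_n}$. We may assume $J_{s_n}h_n\rightharpoonup h$. The limit is orthogonal to $G_1$, $\eta_iG_1$ and $\varphi_\infty G_1$. By Lemma \ref{limit}, the integral converges to
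$$\int|E_\infty G_1|^{2k-2}|E_\infty h|^2=H_*/k.$$
In the notation of the limiting surface, \eqref{planch} now gives
$$0\le\|(1-\Pi_\infty)L_\infty h\|^2=k\|h\|^2-k\le0.$$
Thus $\|h\|=1$. Moreover, if $\phi$ is the real or the imaginary part of $h/G_1$, then $\sum_{i=1}^k\phi(\eta_i)$ is a function of $\sum_i(\eta_i,\varphi_\infty(\eta_i))$.

It follows that $e^{i\lambda\phi}G_1$ is an extremizer of the limiting inequality for every $\lambda\in\R$. By \eqref{foschi}, $\lambda\phi=\ell_\lambda+2\pi n_\lambda$ almost everywhere, where $\ell_\lambda$ is a real affine function of $(\eta,\varphi_\infty)$ and $n_\lambda$ is integer-valued. The function $\sqrt2\,\ell_1-\ell_{\sqrt2}$ takes only countably many values off a null set, so it is constant. As $\sqrt2$ is irrational, $n_1$ is constant too. Hence $h/G_1$ is affine in $(\eta,\varphi_\infty)$. The orthogonality relations force $h=0$, a contradiction.
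\end{proof}

\section{An expansion of the functional}\label{sec:exp}

Fix a large $s_0$ and consider $|s-s_0|\le1$. Let $P_s$ be the orthogonal projection onto $\mathcal N_s$. Under $J_{s_0}$, the range of $1-P_s$ is spanned by the products of $m_{s_0}^{1/2}e^{-b\varphi_{s_0}}$ with $1$, $\eta_i$ and $\varphi_{s_0}$. As $s_0\to\infty$, these vectors converge, with all their $b$-derivatives, to linearly independent vectors. So each derivative of $P_s$ is uniformly bounded.

The solution of $O_s'=[P_s',P_s]O_s$ with $O_{s_0}=1$ is unitary, maps $\mathcal N_{s_0}$ onto $\mathcal N_s$, and has bounded derivatives. For $h\in\mathcal N_{s_0}$, define
$$f(s,h)=(1-\|h\|^2)^{1/2}e(s)+O_sh,\qquad\Psi(s,h)=1-e^{\gamma\delta s_0}F_p(f(s,h)).$$
Derivatives in $h$ are taken in the real sense.

\begin{proposition}\label{expansion}
There are $c,r_0>0$ with the following property. Let $s_0\to\infty$ and $\delta\to0$, with $0\le\delta s_0\le1$, and put $\varrho=\eps(s_0)+\delta$. Then, eventually and uniformly for $|s-s_0|\le1$ and $\|h\|\le r_0$:
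\begin{enumerate}
\item[(i)] $\Psi(s,0)=\eps(s)+\gamma\delta(s-s_0)-(p-2k)\kappa+o(\delta)$ in the $C^2$ norm;
\item[(ii)] $\partial_h^2\Psi(s,h)\ge c$ as a quadratic form;
\item[(iii)] $\|\partial_h\Psi(s,0)\|=o(\sqrt\varrho)$ and $\|\partial_s\partial_h\Psi(s,h)\|\le o(\sqrt\varrho)+O(\|h\|)$;
\item[(iv)] $|\partial_s^2\Psi(s,h)-\partial_s^2\Psi(s,0)|\le o(\sqrt\varrho)\|h\|+O(\|h\|^2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $E=E_{s_0}J_{s_0}$, $N(z)=|z|^{2k}-|z|^p$ and $f=f(s,h)$. By \eqref{deficit} and \eqref{scale},
$$\Psi=\|Af^{\otimes k}\|^2+I,\qquad I=H_*^{-1}\int N(Ef).$$
We treat the two terms separately.

\smallskip
\noindent\emph{Step 1. The algebraic term.}
Write $f^{\otimes k}=e(s)^{\otimes k}+Y(s,h)$. The map $Y$ has bounded derivatives, vanishes at $h=0$, and has linear part $L_sO_sh$. We have
$$\|Af^{\otimes k}\|^2=\eps(s)+2\Re\langle A^2e(s)^{\otimes k},Y\rangle+\|AY\|^2.$$
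By Lemma \ref{expo}(c), all derivatives of order at most two of the middle term are $o(\sqrt\varrho)$. Its pure $s$-derivatives carry an additional factor $\|h\|$.

The last term has zero $h$-derivative at $h=0$. Its mixed derivative is $O(\|h\|)$, and its second $s$-derivative is $O(\|h\|^2)$. Its Hessian in $h$ is $2\|AL_sO_s\,\cdot\,\|^2+O(\|h\|)$, which is bounded below by Lemma \ref{gap} if $r_0$ is small.

\smallskip
\noindent\emph{Step 2. The change of exponent.}
By interpolation, ${\bf H}_{d,p}$ stays bounded as $\delta\to0$. Since $\delta s_0\le1$, \eqref{scale} shows that $E$ is uniformly bounded into both $L^{2k}$ and $L^p$. Write $Ef=U_s+V$, and set
$$\mathcal U=\sum_{j\le2}|\partial_s^jU_s|,\qquad\mathcal V=\sum_{j\le2}|\partial_s^jV|.$$
Then $\mathcal U$ is bounded in $L^{q_0}\cap L^\infty$, and $\|\mathcal V\|_{2k}+\|\mathcal V\|_p\lesssim\|h\|$. The derivatives $\partial_hV$, $\partial_h^2V$ and $\partial_s\partial_hV$, evaluated on unit vectors, are bounded in $L^{2k}\cap L^p$.

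For small $\delta$ we have $p>3$, so $N\in C^3(\mathbb C)$. For $j\le3$,
$$|\nabla^jN(z)|\lesssim|z|^{2k-j}+|z|^{p-j}\quad\text{for all }z,\qquad|\nabla^jN(z)|\lesssim\delta|z|^{2k-j-\frac18}\quad\text{for }|z|\lesssim1.$$
Differentiate under the integral sign. Use the second bound on $\{\mathcal V\le\mathcal U\}$, and the first on the complement, where $U_s$ and its derivatives are dominated by $\mathcal V$. H\"older's inequality then gives
\begin{equation}\label{Ibounds}
\|\partial_hI(s,0)\|\lesssim\delta,\qquad\|\partial_h^2I\|\lesssim\delta+\|h\|,\qquad\|\partial_s\partial_hI\|\lesssim\delta+\|h\|^2.
\end{equation}
For example, let $v$ be the $h$-derivative of $V$ in a unit direction. The term containing $\nabla^2N$ in $\partial_h^2I$ is at most a constant times
$$\delta\int\mathcal U^{2k-2-\frac18}|v|^2+\int(\mathcal V^{2k-2}+\mathcal V^{p-2})|v|^2.$$
All the norms of $\mathcal U$ that occur have exponent at least $2k-\frac14>q_0$.

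The integrand of $\partial_s^2I$ is a function of $(Ef,\partial_sEf,\partial_s^2Ef)$. On $\{\mathcal V\le\mathcal U\}$ we apply the mean value theorem to this function, and on the complement we estimate its two values separately. We obtain
\begin{equation}\label{Iss}
|\partial_s^2I(s,h)-\partial_s^2I(s,0)|\lesssim\delta\int\mathcal U^{2k-1-\frac18}\mathcal V+\int(\mathcal V^{2k}+\mathcal V^p)\lesssim\delta\|h\|+\|h\|^3.
\end{equation}
Since $\delta=o(\sqrt\varrho)$, Step 1 together with \eqref{Ibounds} and \eqref{Iss} proves (ii)--(iv).

\smallskip
\noindent\emph{Step 3. The main term.}
There is nothing to prove if $\delta=0$. Otherwise, $N(z)/(2k-p)\to|z|^{2k}\log|z|$ with two derivatives, with the majorants displayed above. By Lemma \ref{expo}(a) and the remark after \eqref{kappa},
$$I(s,0)=-(p-2k)(\kappa-\gamma\log b)+o(\delta)\quad\text{in }C^2.$$
In both the elliptic and the conic case, $(p-2k)\log b=\delta(s-s_0)$. This proves (i).
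\end{proof}

Taylor's formula and (ii), (iii) give the following consequence:
\begin{equation}\label{lower}
\Psi(s,h)\ge\Psi(s,0)+\tfrac c4\|h\|^2-o(\varrho).
\end{equation}

\section{End of the proof: selection of the scale}\label{sec:end}

Let $s_\delta=|\log a_\delta|$. By Lemma \ref{expo}(b) and \eqref{kappa}, the entries of the table in Theorem \ref{Thm1} satisfy
$$\eps(s_\delta)=\frac\gamma\beta\delta+o(\delta),\qquad Q_\delta=\gamma\delta s_\delta+\frac\gamma\beta\delta-(p-2k)\kappa.$$
Since $Q_\delta^2=o(\delta)$, Proposition \ref{expansion}(i) gives
\begin{equation}\label{trial}
F_p(e(s_\delta))=e^{-Q_\delta+o(\delta)}=1-Q_\delta+o(\delta).
\end{equation}
The function
$$\Theta(t)=\gamma\Big(t+\frac{e^{-\beta t}-1}\beta\Big)$$
is strictly convex, with minimum $\Theta(0)=0$. Fix $0<\vartheta<\min\Theta(\pm\frac12)$.

\begin{lemma}\label{localize}
If $\delta>0$ is small, then every unit vector $f$ with $F_p(f)\ge F_p(e(s_\delta))-\vartheta\delta$ is the image under a symmetry of some $f(s,h)$ with $s_0=s_\delta$, $|s-s_\delta|\le1$ and $\|h\|\le r_0$.
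\end{lemma}

\begin{proof}
Consider any sequence of such functions with $\delta\to0$. Apply H\"older's inequality between $L^{2k}$ and $L^{\bar p}$, where $\bar p\ne2k$ is a fixed admissible exponent. With \eqref{trial}, it shows that $F_{2k}(f)\to1$. Lemma \ref{coords} provides coordinates with $s\to\infty$ and $h\to0$. It remains to locate $s$.

Since $T$ is uniformly bounded into $L^p$, we have $\liminf F_p(e(s))\ge1$. On the other hand, $F_p(e(s))=e^{-\gamma\delta s}(1+o(1))$ by \eqref{scale} and Lemma \ref{expo}(a). Hence $\delta s\to0$, and Proposition \ref{expansion} applies with center $s$. By (i) and \eqref{lower},
$$\log F_p(f)\le-\gamma\delta s-(1-o(1))\eps(s)+(p-2k)\kappa+o(\delta).$$
Put $t=s-s_\delta$. Comparison with \eqref{trial} yields
$$\gamma t+(1-o(1))\frac{\eps(s)}\delta\le\frac\gamma\beta+\vartheta+o(1).$$
This bounds $t$ from above. It also bounds $t$ from below, because Lemma \ref{expo}(b) gives $\eps(s)/\delta\gtrsim e^{|t|/2}$ for $t<0$. The inequality now reads $\Theta(t)\le\vartheta+o(1)$, so $|t|<\frac12$ eventually.
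\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1}]
Take $s_0=s_\delta$, so that $\varrho\simeq\delta$. By Lemma \ref{localize}, it suffices to minimize $\Psi$ over $|s-s_\delta|\le1$, $\|h\|\le r_0$.

By Proposition \ref{expansion}(ii) and (iii), for each $s$ the function $\Psi(s,\cdot)$ has a unique minimizer $h(s)$, and $\|h(s)\|=o(\sqrt\delta)$. The implicit function theorem shows that $h(s)$ is $C^1$, with $\|h'(s)\|=o(\sqrt\delta)$. The reduced function $R(s)=\Psi(s,h(s))$ satisfies
$$R(s)=\Psi(s,0)+o(\delta)=\Psi(s_\delta,0)+\delta\,\Theta(s-s_\delta)+o(\delta).$$
Moreover, by (i), (iii), (iv) and Lemma \ref{expo}(b),
$$R''(s)=\partial_s^2\Psi(s,h(s))+\partial_s\partial_h\Psi(s,h(s))[h'(s)]=\delta\,\Theta''(s-s_\delta)+o(\delta)\gtrsim\delta.$$
Thus $R$ has a unique minimizer $\bar s$, and $\bar s-s_\delta\to0$. The function $f_p=f(\bar s,h(\bar s))$ is therefore an extremizer, and it is the only one of unit norm up to symmetries. Its distance to $e(s_\delta)$ tends to zero. The expansion of ${\bf H}_{d,p}^p$ follows from \eqref{trial} and $R(\bar s)=\Psi(s_\delta,0)+o(\delta)$.

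The orthogonal group ${\rm O}(d)$ and complex conjugation fix $e(\bar s)$, and they preserve $\mathcal N_{\bar s}$ and $F_p$. By uniqueness of the minimizer in the normal direction, they fix $O_{\bar s}h(\bar s)$. Hence $f_p$ is radial and real.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm2}]
(a) If $f$ does not satisfy the hypothesis of Lemma \ref{localize}, then $F_p(f_p)-F_p(f)\ge\vartheta\delta$, which suffices. Otherwise we may assume $f=f(s,h)$, and the two convexity estimates give
$$F_p(f_p)-F_p(f)\gtrsim\|h-h(s)\|^2+\delta|s-\bar s|^2\gtrsim\delta\|f-f_p\|^2.$$
For optimality, take $f=e(s_\delta+\frac12)$. Its deficit is $O(\delta)$ by Proposition \ref{expansion}(i). By \eqref{overlap} and the asymptotics of $Z$,
$$\limsup_{\delta\to0}\,\sup_S|\langle f,Se(s_\delta)\rangle|\le(\cosh\tfrac14)^{-2\gamma}<1.$$
So the distance from $f$ to the orbit of $f_p$ is bounded below.

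(b) Since $A$ is a contraction, \eqref{deficit} gives
$$(1-F_{2k}(f))^{1/2}\le\eps_a^{1/2}+k\|f-S\e_a\|,$$
which is the upper bound. The infimum in the statement is bounded, so the lower bound can fail only along a sequence with $F_{2k}(f_n)\to1$. For such a sequence, use the coordinates of Lemma \ref{coords}, and apply \eqref{lower} with $\delta=0$ and $s_0=s_n$. This gives
$$1-F_{2k}(f_n)\ge(1-o(1))\eps(s_n)+\tfrac c4\|h_n\|^2,$$
which is the required lower bound.
\end{proof}

\end{document}
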